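\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PM}{\mathcal{P}(\mathcal{M})}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\CP}{\mathrm{CP}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\capa}{cap}

\title{Maximizing Determinants, Matroid by Matroid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In determinant maximization we are given $v_1,\dots,v_n\in\R^d$ and a matroid
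$\M$ of rank $k\ge d$, and we look for a basis $B$ with
$\det(\sum_{i\in B}v_iv_i^\top)$ as large as possible. Madan, Nikolov, Singh and
Tantipongpipat proved that a convex program estimates the optimum within
$O(d)^d$. Recent algorithms achieve $e^{2d}$ with randomization and $e^{14d}$
without it. These bounds are the same for all matroids.

We determine the logarithm of the integrality gap of this program, up to an
absolute constant factor, for \emph{each individual matroid} and each dimension.
Apart from trivial cases, the gap is $e^{\Theta(\kappa)}$ for an explicit
parameter $\kappa=\kappa(\M,d)\le d$, which may be $o(d)$ or even $o(1)$. We give
a deterministic polynomial time algorithm with ratio
$e^{\min\{11\kappa,4d\}+\eps}$. For matroids representable over $\mathbb{C}$ we
also find the leading constant: the logarithm of the gap lies between
$\kappa-O(\sqrt d\log k)$ and $\kappa$. For arbitrary matroids of girth $g\gg d$
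we obtain the ratio $e^{(1/2+o(1))d^2/g}$, and the constant $1/2$ is the best
possible for this program.
\end{abstract}

\section{Introduction}

Many selection problems in statistics, fair allocation and network design ask for
a set of vectors that is well spread in all directions and that obeys a
combinatorial constraint. The determinant is a standard measure of spread, and
matroids are a standard model for the constraint. An instance of
\textsc{Determinant Maximization} consists of vectors $v_1,\dots,v_n\in\R^d$ and an
independence oracle for a matroid $\M$ on $[n]$ of rank $k\ge d$. With
$X_S=\sum_{i\in S}v_iv_i^\top$, the goal is to find a basis attaining
\[
\OPT=\max\{\det X_B: B\text{ is a basis of }\M\}.
\]

Let $\PM$ be the base polytope of $\M$, and let $\mathcal Z$ be the set of
$z\in\R^n$ with $z(T)\ge0$ for all independent sets $T$ of size $d$. Madan,
Nikolov, Singh and Tantipongpipat~\cite{MNST} studied the relaxation
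\begin{equation}\label{eq:CP}
\CP=\sup_{x\in\PM}\ \inf_{z\in\mathcal Z}\
\log\det\Big(\sum_i x_ie^{z_i}v_iv_i^\top\Big).
\end{equation}
Their main theorem is that $0\le\CP-\log\OPT\le d\log d+O(d)$.
Laddha~\cite{Lad} recently lowered this bound to $2d$, with a matching randomized
algorithm. Bansal, Li, Singh and Xu~\cite{BLSX} gave a deterministic
$e^{14d+\eps}$-approximation.

A factor exponential in $d$ is unavoidable for the worst matroids~\cite{DEFM}, but
not for all of them. A uniform matroid of rank $k\ge d+d/\eps$, for instance,
admits a $(1+\eps)^d$-approximation~\cite{MSTX}. Large rank alone does not explain
this, since adding coloops with zero vectors raises the rank and changes nothing
else. We therefore study the logarithmic integrality gap of a \emph{given} matroid,
\[
\Gamma(\M,d)=\sup\{\CP-\log\OPT:\ v_1,\dots,v_n\in\R^d,\ \OPT>0\}.
\]

\subsection{Our Results and Contributions}

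The answer is expressed through the function
\[
\beta(\theta,x)=x(1-\theta)\log(1-\theta)-(1-\theta x)\log(1-\theta x),
\qquad \theta,x\in[0,1].
\]
It is about $\theta^2x(1-x)/2$ for small $\theta$. Logarithms are natural and
$0\log0=0$. For vectors we put $\beta(\theta,x)=\sum_i\beta(\theta_i,x_i)$.

\begin{definition}
A \emph{profile} is a pair $\theta\in[0,1]^n$, $x\in\PM$ such that
$\theta(B)\le d=\langle\theta,x\rangle$ for every basis $B$. It is \emph{sparse}
if $x$ has at most $d(d+1)$ fractional coordinates. Let $\kappa=\kappa(\M,d)$ be
the maximum of $\beta(\theta,x)$ over sparse profiles.
\end{definition}

The parameter $\kappa$ does not involve the vectors, and $0\le\kappa\le d$. Call
$(\M,d)$ \emph{trivial} if $d=1$, or if $k=d$ and $\M$ has at least $d-1$ coloops.
In these cases the objective is linear. Our main result characterizes the gap in
all other cases.

\begin{theorem}\label{thm:main}
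For every matroid, the program~\eqref{eq:CP} estimates $\OPT$ within a factor
$e^{11\kappa}$. There is an absolute constant $c>0$ such that every nontrivial
pair $(\M,d)$ satisfies
\[
c\,\kappa(\M,d)\le\Gamma(\M,d)\le 11\,\kappa(\M,d).
\]
\end{theorem}

There is no additive error, so the theorem also describes the matroids whose gap
is close to $1$. The upper bound is algorithmic.

\begin{theorem}\label{thm:alg}
Given rational vectors and $\eps>0$, a deterministic algorithm finds, in time
polynomial in the input size and $1/\eps$, a basis $B$ with
\[
\log\det X_B\ge\CP-\min\{11\kappa,\,4d\}-\eps .
\]
\end{theorem}

Thus, up to the factor $e^\eps$, the ratio of one algorithm is at most a fixed
power of the integrality gap of whichever nontrivial matroid it is given.

\paragraph{Sharp Constants.} In two settings we also find the leading constant. The
first includes uniform, partition, laminar, transversal and graphic matroids.

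\begin{theorem}\label{thm:sharp}
For $d\ge2$, every matroid has $\Gamma(\M,d)\ge\kappa-O(\sqrt d\log k)$. If $\M$
is representable over $\mathbb C$, then $\Gamma(\M,d)\le\kappa$.
\end{theorem}

\begin{theorem}\label{thm:girth}
Let $\M$ be any matroid in which all sets of size at most $g$ are independent,
where $8d\le g\le k$. A deterministic algorithm finds, in time polynomial in the
input size and $1/\eps$, a basis $B$ with
\[
\log\det X_B\ge\CP-\big(1+O((d/g)^{1/3})\big)\frac{d^2}{2g}-\eps .
\]
\end{theorem}

The constant $1/2$ cannot be improved when $d=o(g)$ and $g\le d^{1.4}$. Indeed, in
the uniform matroid of rank $g$ on $n=d(d+1)$ elements, the profile
$\theta_i=d/g$, $x_i=g/n$ gives $\kappa\ge(1-g/n)d^2/(2g)$, and
Theorem~\ref{thm:sharp} applies.

We conjecture that $\Gamma\le\kappa$ for every matroid, but we have not proved
this. Also, when $\kappa$ is close to $d$, Theorem~\ref{thm:alg} improves the
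deterministic ratio of~\cite{BLSX} but not the randomized ratio of~\cite{Lad}.

\subsection{Applications}

An \emph{exchange pair} consists of two independent sets $I,I'$ with the same span
and of size $r\ge d$. Define
\[
\sigma=\sigma(\M,d)=\max_{I,I'}\ \min\{|I\setminus I'|,d^2\}\cdot\frac{d^2}{r^2}\ \le\ d,
\]
where the maximum is over exchange pairs. The following estimates make our
theorems easy to apply.

\begin{proposition}\label{prop:kappa}\leavevmode
\begin{enumerate}
\item[(a)] $\sigma/8\le\kappa\le O(\sigma\log(2d/\sigma))$.
\item[(b)] If all sets of size at most $g$ are independent and $g\ge2d$, then
$\kappa\le\min\{d^2/g,\,d^4/g^2\}$.
\item[(c)] If $|A|\le(1+s)\rk(A)$ for every set $A$, then
$\kappa\le d\,s\log(1+1/s)$.
\end{enumerate}
\end{proposition}

\paragraph{Subexponential Gaps.} By (a), a family of matroids has gap $(1+o(1))^d$
if and only if it has no exchange pairs of size $O(d)$ that differ in $\Omega(d)$
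elements. Whenever this holds, our algorithm is a $(1+o(1))^d$-approximation.

\paragraph{Experimental Design.} Under a cardinality constraint with
$2d\le k\le n/2$ and $d\ge2$, parts (a) and (b) give
$\Gamma=\Theta(\min\{d^2/k,\,d^4/k^2\})$. So the determinant itself, and not just
its $d$-th root, is approximated within $1+\eps$ once
$k=\Omega(d^2/\sqrt\eps)$, and this threshold is tight for the relaxation. The
guarantee of~\cite{MSTX} needs $k=\Omega(d^2/\eps)$ for the same conclusion. Our
upper bound holds for every matroid, with the girth in place of $k$.

\paragraph{Sparse Constraints.} Part (c) applies even when $k=d$ and the girth is
constant. If the selected set must be a spanning tree of a simple planar graph,
the program estimates the optimum within $(9/4)^d$. For arbitrary matroids of
density $1+o(1)$, the algorithm is a $(1+o(1))^d$-approximation.

\subsection{Technical Overview}

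An optimal solution of~\eqref{eq:CP} yields a profile $(\theta,x)$ and a
determinantal distribution on $d$-sets with marginals $\theta_ix_i$. We round $x$
by the method of Bansal, Li, Singh and Xu~\cite{BLSX}: add a convex regularizer to
the objective and follow directions of positive curvature.

To make the loss depend on the matroid, we keep $\theta$ fixed throughout. The
marginal of element $i$ is held at $\theta_ix_i$ while $x_i$ is fractional, and it
is left free once $x_i=1$. All points of the walk are then profiles, and the
natural regularizer is a multiple of $\beta$. If the walk with this regularizer
stops early, the reason is that the current face has many components with large
$\theta$. Such a face itself certifies that $\kappa$ is large enough to pay for a
stronger regularizer.

For the lower bound we build instances on the given matroid. Two explicit frames
turn any exchange pair into a gap, which gives $\Gamma=\Omega(\sigma)$. Hadamard's
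inequality gives $\Gamma\ge\kappa-O(\sigma)$. Together these imply
$\Gamma=\Omega(\kappa)$.

\subsection{Related Work}

\paragraph{Uniform Matroid:} Nikolov~\cite{Nik} gave an $e^d$-approximation for
$k=d$, and guarantees that improve with $k/d$ appear in~\cite{SX,MSTX}. For a
fixed design problem with repetitions, a rounding loss of order $k^{-2}$ is
classical~\cite{PR}.

\paragraph{General Matroid:} The relaxation goes back to Nikolov and
Singh~\cite{NS}, and it was analyzed through stable and log-concave polynomials
in~\cite{AO,AOV,MNST}. Brown et al.~\cite{BLPST,BLPS} gave
$d^{O(d)}$-approximations. Ratios $e^{O(d)}$ were obtained first for partition
matroids~\cite{BX,SunV} and then for all matroids~\cite{BLSX,Lad}. The algorithm
of~\cite{Lad} uses the approximate counting theorem of Chen and Liu~\cite{CL}.

\paragraph{Ideas Taken from Earlier Work:} Profiles are essentially the
$d$-coupled pairs of~\cite{Lad}. The existence of optimal solutions with $O(d^2)$
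fractional coordinates is due to~\cite{MNST}. The curvature walk, and the trace
and maximum cut arguments in Lemma~\ref{lem:dir}(b),(c), are adapted
from~\cite{BLSX}. The upper bound in Theorem~\ref{thm:sharp} applies an inequality
of Anari and Oveis Gharan~\cite{AO}, which is closely related to the Bethe
approximation~\cite{StV}.

\subsection{Organization}

Section~\ref{sec:cp} collects the properties of profiles and proves
Proposition~\ref{prop:kappa}. Section~\ref{sec:dir} finds the directions used by
the algorithm, which is given in Section~\ref{sec:alg}. Section~\ref{sec:lower}
proves the lower bound of Theorem~\ref{thm:main}, and Section~\ref{sec:sharp}
proves Theorem~\ref{thm:sharp}. Appendix~\ref{app:walk} implements the walk in
polynomial time.

\section{Convex Program and Optimality Conditions}\label{sec:cp}

\subsection{Formulation by Distributions}

Matroid intersection decides whether $\OPT=0$, so we assume $\OPT>0$. For a
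$d$-set $T$ let $c_T=\det X_T$. For a distribution $\mu$ on $d$-sets let
\[
\val(\mu)=\sum_T\mu(T)\log\frac{c_T}{\mu(T)},
\]
and let $H(\alpha)$ be the maximum of $\val(\mu)$ over distributions with
marginals $\alpha$. By the Cauchy--Binet formula and Jensen's inequality,
\begin{equation}\label{eq:val}
\val(\mu)\le\log\det X_B\quad\text{if $\mu$ is supported on subsets of $B$.}
\end{equation}
Let $\M_d$ be the truncation of $\M$ to rank $d$. The minimax theorem gives the
following form of the program (\cite{MNST}; see also \cite[Section~3]{Lad}):
\begin{equation}\label{eq:dual}
\CP=\max\Big\{H(\alpha)+\sum_i\alpha_i\log x_i:\ x\in\PM,\
\alpha\in\mathcal P(\M_d)\Big\}.
\end{equation}
For a profile, write $\theta x$ for the coordinatewise product, and put
\[
R(\theta,x)=\sum_i\theta_ix_i\log(1/x_i).
\]
The vector $\alpha=\theta x$ is at most $x$ and has sum $d$, so it lies in
$\mathcal P(\M_d)$. Hence $\CP\ge H(\theta x)-R(\theta,x)$. Conversely, nothing is
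lost by considering only profiles.

\begin{lemma}[{\cite[Lemmas 3.4, 6.2, 6.3]{Lad}}]\label{lem:solve}
For each $\eps>0$ there is a profile with
$H(\theta x)-R(\theta,x)\ge\CP-\eps$. For rational vectors, a rational such
profile can be computed in polynomial time.
\end{lemma}

The computation is deterministic. One solves~\eqref{eq:dual} approximately by the
ellipsoid method and replaces $x$ by an exact maximizer of
$\sum_i\alpha_i\log x_i$, a lexicographically optimal base~\cite{Fuj}. First order
optimality then says that $x$ maximizes the weights $\theta_i=\alpha_i/x_i$.

\subsection{Properties of Profiles}

\paragraph{Level sets.} Fix a profile. For $t\in(0,1]$ let
$A_t=\{i:\theta_i\ge t\}$ and $r_t=\rk(A_t)$. Since $x$ maximizes $\theta$ over
$\PM$, the greedy algorithm shows that
\begin{equation}\label{eq:level}
x(A_t)=r_t,\qquad t\,r_t\le d,\qquad \int_0^1r_t\,dt=d .
\end{equation}
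Consequently, for every nondecreasing function $\phi$ and every basis $B$,
\begin{equation}\label{eq:mono}
\sum_{i\in B}\phi(\theta_i)\le\sum_ix_i\phi(\theta_i).
\end{equation}
Suppose that all sets of size at most $g$ are independent. If $x_i$ is fractional
and $\theta_i>0$, then the tight set $A_{\theta_i}$ is dependent, so its rank is at
least $g$. Therefore
\begin{equation}\label{eq:girth}
\theta_i\le d/g\quad\text{whenever }0<x_i<1 .
\end{equation}

\paragraph{The function $\beta$.} For scalar arguments, $\beta(\theta,\cdot)$
vanishes at $0$ and $1$ and has second derivative $-\theta^2/(1-\theta x)$. Thus
\[
\beta(\theta,x)=\int_0^1\min\{x,t\}\,(1-\max\{x,t\})\,
\frac{\theta^2}{1-\theta t}\,dt .
\]
Bounding the last factor gives
\begin{equation}\label{eq:beta}
\frac{\theta^2x(1-x)}2\le\beta(\theta,x)\le\frac{\theta^2x(1-x)}{2(1-\theta)},
\qquad
\beta(\theta,x)\le\theta(1-x)\log\frac1{1-x}\le\theta x .
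\end{equation}
In particular $\kappa\le d$. If $\theta x\le1/2$, we use $1-\theta t\ge1/2$ for
$t\le x$ and $1-\theta t\ge1-t$ for $t\ge x$ to get
\begin{equation}\label{eq:small}
\beta(\theta,x)\le2\theta^2x(1-x).
\end{equation}
With $h$ denoting binary entropy, expanding both sides shows that
\begin{equation}\label{eq:ent}
\beta(\theta,x)=h(\theta x)-x\,h(\theta)+\theta x\log x .
\end{equation}
Let $\tau$ be the maximum of $\sum_i\theta_i^2x_i(1-x_i)$ over sparse profiles.
By~\eqref{eq:beta}, $\tau\le2\kappa$.

\paragraph{Parts.} Let $F=\{i:0<x_i<1\}$. The minimal face of $\PM$ containing
$x$, which we call \emph{the face of $x$}, is itself the base polytope of a
matroid~\cite{Sch}. The components of that matroid, other than loops and coloops,
partition $F$. We call them the \emph{parts} of $x$, and we write $\ell$ for their
number. For each part $P$, the sum $x(P)$ is an integer between $1$ and $|P|-1$, so
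$\ell\le|F|/2$. The linear space parallel to the face is
\[
U=\{u\in\R^F:u(P)=0\text{ for every part }P\}.
\]
Every point of the face forms a profile with $\theta$, and $\theta$ takes a
constant value $\theta_P$ on each part. The face is a product of one polytope per
part. If the profile is sparse, then choosing the midpoint of an edge in each
factor gives another sparse profile, and so
\begin{equation}\label{eq:parts}
\sum_P\theta_P^2\le2\tau\le4\kappa .
\end{equation}

\begin{lemma}\label{lem:tau}
$\tau\le3\sigma$.
\end{lemma}
\begin{proof}
Take a sparse profile and put $m_t=\sum_{i\in A_t}x_i(1-x_i)\le d^2$. Draw two bases
$B,B'$ independently from a distribution with marginals $x$. By~\eqref{eq:level},
$B\cap A_t$ and $B'\cap A_t$ both span $A_t$, and
$\E|(B\setminus B')\cap A_t|=m_t$. If $r_t<d$, add common elements to both sets to
reach size $d$. This shows that $m_t\le\sigma\max\{1,r_t^2/d^2\}$. Hence
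\[
\sum_i\theta_i^2x_i(1-x_i)=\int_0^12t\,m_t\,dt
\le\sigma\Big(1+2\int_0^1\frac{t\,r_t}{d}\cdot\frac{r_t}d\,dt\Big)\le3\sigma.
\qedhere
\]
\end{proof}

By basis exchange, $|I\setminus I'|$ in an exchange pair can be lowered to any
smaller value without changing $r$. Also, $I$ and $I'$ extend to bases by one
common set. When we regard a convex combination of $1_I$ and $1_{I'}$ as a point of
$\PM$, we include this common set with weight $1$.

\begin{proof}[Proof of Proposition~\ref{prop:kappa}]
(a) Take a pair attaining $\sigma$, and lower $|I\setminus I'|$ to $d(d+1)/2$ if it
is larger. Let $x=(1_I+1_{I'})/2$, and let $\theta$ equal $d/r$ on $I\cup I'$ and
$0$ elsewhere. This is a sparse profile, and $\beta(\theta,x)\ge\sigma/8$
by~\eqref{eq:beta}.

For the upper bound take any sparse profile. By~\eqref{eq:small}, the elements with
$\theta_ix_i<1/2$ contribute at most $2\tau$. There are at most $2d$ other
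elements. They have $\theta_i^2x_i\ge1/4$, so their values $y_i=1-x_i$ sum to at
most $4\tau$. We may assume $\sigma>0$, as otherwise both contributions vanish. Each
such element contributes at most
$y_i\log(1/y_i)\le y_i\log(2d/\sigma)+\sigma/(2d)$. Now apply Lemma~\ref{lem:tau}.

(b) By~\eqref{eq:girth} and~\eqref{eq:beta},
$\beta(\theta,x)\le\sum_{i\in F}\theta_i^2x_i(1-x_i)$. This is at most $(d/g)\,d$,
and also at most $(d/g)^2|F|/4$.

(c) The numbers $1-x_i$ with $i\in A_t$ sum to $j=|A_t|-r_t\le s\,r_t$. By Jensen's
inequality,
\[
\sum_{i\in A_t}(1-x_i)\log\frac1{1-x_i}\le j\log(1+r_t/j)\le r_t\,s\log(1+1/s).
\]
Integrate over $t$, and use~\eqref{eq:level} and~\eqref{eq:beta}.
\end{proof}

\section{Directions of Small Curvature}\label{sec:dir}

Fix $\theta$. A \emph{state} is a pair $(x,\mu)$ in which $(\theta,x)$ is a profile
and $\mu(T)\propto c_T\prod_{i\in T}y_i$ for some $y\ge0$. Such a distribution is
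determinantal: there is a real orthogonal projection $K$ of rank $d$ with
$\Pr[S\subseteq T]=\det K_{S,S}$ for all $S$. Let $p_i=K_{ii}$ be the marginals,
and assume that $0<p_i<1$ on $F$. The covariance matrix of the indicators of the
elements of $F$ is
\[
C=D-G,\qquad D=\diag(p_i)_{i\in F},\qquad G=(K_{ij}^2)_{i,j\in F}.
\]
The matrix $G$ is positive semidefinite and has rank at most $d(d+1)/2$. Since
$\sum_{j=1}^nK_{ij}^2=p_i$, the row sums of $C$ are nonnegative.

Fix $\eta>0$ and let $C_\eta=C+\eta I$. A \emph{$(\gamma,\lambda)$-direction} is a
nonzero $u\in U$ with
\[
u^\top C_\eta^{-1}u\le\sum_{i\in F}\frac{u_i^2}{w_i},
\qquad\text{where}\quad\frac1{w_i}=\frac\gamma{p_i}+\frac\lambda{1-p_i}.
\]
The left side measures the concavity of the objective, and the right side will be
the convexity of the regularizer.

\begin{lemma}\label{lem:dir}
Suppose $F\neq\emptyset$.
\begin{enumerate}
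\item[(a)] If $|F|>d(d+1)$, there is a $(1,0)$-direction.
\item[(b)] If $\sum_{i\in F}(1-p_i)>3\ell/2$, there is a $(1,3)$-direction.
\item[(c)] There is always a $(2,2)$-direction.
\item[(d)] Let $0<t\le1/2$, $\bar p=\max_{i\in F}p_i$, and
$\Delta=\sum_P\sum_{i\in P}p_i(1-p_i/p(P))$. If $\Delta>2\bar pd/t^2$, there is a
$(1,\frac{1+t}{1-t})$-direction.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W=\diag(w)$. Suppose that $z^\top Cz\ge z^\top Wz$ on a subspace of dimension
greater than $\ell$. Some nonzero $z$ in this subspace has $u=C_\eta z\in U$. By
Cauchy--Schwarz,
\begin{equation}\label{eq:cs}
(z^\top C_\eta z)^2=\langle u,z\rangle^2\le(u^\top W^{-1}u)(z^\top Wz)
\le(u^\top W^{-1}u)(z^\top C_\eta z).
\end{equation}
As $z^\top C_\eta z=u^\top C_\eta^{-1}u$, the vector $u$ is a direction.

(a) Here $W=D$. The kernel of $G$ has dimension at least
$|F|-d(d+1)/2>|F|/2\ge\ell$.

(b) Here $p_i-w_i=3p_i^2/(1+2p_i)$. The positive semidefinite matrix
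$(D-W)^{-1/2}G(D-W)^{-1/2}$ has trace $\sum_{i\in F}(1+2p_i)/3$, and at most this
many of its eigenvalues exceed $1$. So $C-W=(D-W)-G$ is nonnegative on a subspace
of dimension at least $\frac23\sum_{i\in F}(1-p_i)>\ell$.

(c) The matrix $C_\eta$ has nonpositive off-diagonal entries and positive row sums.
It therefore extends to the Laplacian $L$ of a weighted graph on $F\cup\{0\}$ with
no isolated vertex. Let $S$ be the larger side of a maximum cut, so that
$|S|\ge(|F|+1)/2>\ell$. At least half the degree of each vertex crosses the cut.
Hence every $z$ supported on $S$ satisfies
$z^\top Lz\ge\frac12\sum_iL_{ii}z_i^2\ge z_F^\top Wz_F$, where
$w_i=p_i(1-p_i)/2$. Choose a nonzero such $z$ with $u=(Lz)_F\in U$. Then
$(Lz)_0=-u(F)=0$ and $u=C_\eta(z_F-z_0\mathbf 1)$. It follows that
$u^\top C_\eta^{-1}u=\langle u,z_F\rangle=z^\top Lz>0$, and we conclude as
in~\eqref{eq:cs}.

(d) Let $Q=D^{-1/2}GD^{-1/2}$. It satisfies $0\preceq Q\preceq I$ and $Q_{ii}=p_i$.
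Let $\Pi$ be the orthogonal projection onto the span of the vectors $D^{1/2}1_P$.
Both $Q$ and $\Pi$ have nonnegative entries, so
\[
\tr\big(Q(I-\Pi)\big)\le\tr\big(D(I-\Pi)\big)=\Delta .
\]
Let $Y$ consist of the vectors in $\ker\Pi$ that are orthogonal to all eigenvectors
of $Q$ with eigenvalue above $t$. Since $\tr Q\le d$, it has codimension at most
$d/t$ in $\ker\Pi$. For $y\in Y$, the vector $u=D^{1/2}y$ lies in $U$, and
\[
u^\top C_\eta^{-1}u\le y^\top(I-Q)^{+}y\le\|y\|^2+\frac{y^\top Qy}{1-t}.
\]
If no such $u$ is a direction, then $y^\top Qy\ge(1+t)\,y^\top Dy$ on $Y$. Taking
traces over $Y$ gives $\Delta\ge(1+t)(\Delta-\bar pd/t)$, and therefore
$\Delta\le2\bar pd/t^2$.
\end{proof}

\section{Deterministic Rounding Algorithm}\label{sec:alg}

We start from the profile of Lemma~\ref{lem:solve}, computed with accuracy $\eps/2$.
Since $\theta$ never changes, we drop it from $R$ and $\beta$. Parts with
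$\theta_P=0$ are first rounded arbitrarily within the face, which does not change
$\theta x$.

Let $N\ge2$ be an upper bound on $n$, on $1/\eps$, and on all $|\log c_T|$ and
$|\log\theta_i|$ that are finite. It can be taken polynomial in the input size and
$1/\eps$. Let $1/\delta$ be a sufficiently large constant power of $N$, and set
$\eta=\delta^8$. In this section $o(1)$ denotes a quantity bounded by
$N^{O(1)}\sqrt\delta$, with an exponent independent of $\delta$. The choice of
$\delta$ makes the sum of all such terms smaller than $\eps/2$.

The \emph{error} of a state is $\sum_{i:x_i<1}|p_i-\theta_ix_i|$. Its
\emph{potential} is
\[
\Phi_{\gamma,\lambda}(x,\mu)=\val(\mu)-\gamma R(x)-\lambda\beta(x).
\]
The next lemma says that we can follow directions for as long as they exist. Its
proof is in Appendix~\ref{app:walk}.

\begin{lemma}\label{lem:walk}
The following can be done deterministically in time $(N/\delta)^{O(1)}$ times a
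polynomial in the input size.
\begin{enumerate}
\item Compute a state $(x^0,\mu^0)$ of error at most $\delta$ with
$\Phi_{1,0}(x^0,\mu^0)\ge\CP-\eps/2$.
\item \textsc{Walk}$(\gamma,\lambda)$, for $\gamma,\lambda\in[0,3]$: given a state
$(x,\mu)$ of error $O(n\delta)$, compute a state $(x',\mu')$ of error $O(n\delta)$
with $\Phi_{\gamma,\lambda}(x',\mu')\ge\Phi_{\gamma,\lambda}(x,\mu)-o(1)$. The point
$x'$ lies in the face of $x$, and $\mu'$ is supported on subsets of $\supp x'$.
Either $x'$ is integral, or the marginals of its fractional elements lie in $(0,1)$
and the state has no $(\gamma,\lambda)$-direction.
\end{enumerate}
\end{lemma}

The algorithm runs \textsc{Walk}$(1,0)$, \textsc{Walk}$(1,3)$ and
\textsc{Walk}$(2,2)$ in this order. Call the resulting states $(x^1,\mu^1)$,
$(x^2,\mu^2)$ and $(x^3,\mu^3)$.

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
By Lemma~\ref{lem:dir}(c), $x^3=1_B$ for a basis $B$, which we return. By
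Lemma~\ref{lem:dir}(a), the profile $(\theta,x^1)$ is sparse, and hence so is
$(\theta,x^2)$. Using~\eqref{eq:val} and then the three walks in reverse order,
\begin{align}
\log\det X_B&\ge\Phi_{2,2}(x^2,\mu^2)-o(1)
\ \ge\ \Phi_{1,3}(x^2,\mu^2)-R(x^2)-o(1)\notag\\
&\ge\Phi_{1,0}(x^1,\mu^1)-3\beta(x^1)-R(x^2)-o(1)\notag\\
&\ge\CP-\eps/2-3\kappa-R(x^2)-o(1).\label{eq:chain}
\end{align}

It remains to bound $R(x^2)$. For a part $P$ of $x^2$, let $r_P=x^2(P)\ge1$ and
$j_P=|P|-r_P\ge1$. There is no $(1,3)$-direction, so Lemma~\ref{lem:dir}(b) gives
\[
\sum_P(j_P+1-\theta_P)\le\sum_P(|P|-\theta_Pr_P)\le\tfrac32\ell+o(1).
\]
Since $\theta_Pj_P\le\theta_P+j_P-1$, we obtain
\begin{equation}\label{eq:stuck}
\sum_P\theta_Pj_P\le\sum_P\big(2\theta_P-\tfrac12\big)+o(1).
\end{equation}
We use this in two ways. First, $t\log(1/t)\le1-t$ and $2t-\frac12\le2t^2$. So
by~\eqref{eq:stuck} and~\eqref{eq:parts},
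\[
R(x^2)\le\sum_P\theta_Pj_P\le2\sum_P\theta_P^2+o(1)\le8\kappa+o(1).
\]
Second, $t\log(1/t)\le1/e$ and $2t-\frac12\le\frac32t$ on $[0,1]$, while
$\sum_P\theta_P\le\sum_P\theta_Pr_P\le d$. So
\[
R(x^2)\le\frac1e\sum_P\theta_P(r_P+j_P)\le\frac{5d}{2e}+o(1)\le d+o(1).
\]
Substituting in~\eqref{eq:chain} and using $\kappa\le d$ proves the theorem.
\end{proof}

With exact arithmetic the same argument applies to arbitrary real vectors. Letting
$\eps\to0$ gives $\Gamma\le11\kappa$, the upper bound of Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{thm:girth}]
Let $\bar\theta=d/g\le1/8$, $t=\bar\theta^{1/3}$ and $\lambda=(1+t)/(1-t)\le3$. Run
\textsc{Walk}$(1,\lambda)$ from the initial state to reach $(x',\mu')$, and then run
\textsc{Walk}$(1,3)$. By~\eqref{eq:girth}, every fractional element has
$p_i\le\bar\theta+o(1)<1/4$. So Lemma~\ref{lem:dir}(b) always applies, and the
second walk ends at a basis $B$. As in~\eqref{eq:chain},
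\[
\log\det X_B\ge\CP-\eps/2-\lambda\beta(x^0)-3\beta(x')-o(1).
\]
By~\eqref{eq:girth} and~\eqref{eq:beta}, every profile satisfies
$\beta(x)\le\frac{\bar\theta}{2(1-\bar\theta)}\sum_i\theta_ix_i(1-x_i)$. At $x^0$ the
sum is at most $d$. At $x'$ it is at most $\Delta+o(1)$, because $x'(P)\ge1$ and
$\Delta$ is Lipschitz in $p$. Lemma~\ref{lem:dir}(d) bounds this by
$2\bar\theta d/t^2+o(1)=2td+o(1)$. The total loss is thus at most
$\frac{\bar\theta d}{2(1-\bar\theta)}(\lambda+6t)+\eps$, as claimed.
\end{proof}

\section{Integrality Gap of Every Matroid}\label{sec:lower}

We need two lemmas.

\begin{lemma}\label{lem:hadamard}
Every matroid satisfies $\Gamma\ge\kappa-9\tau$.
\end{lemma}

\begin{lemma}\label{lem:frames}
There is an absolute constant $c_0>0$ such that $\Gamma\ge c_0\sigma$ whenever
$(\M,d)$ is nontrivial.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound was shown in Section~\ref{sec:alg}. Lemmas~\ref{lem:hadamard},
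\ref{lem:tau} and~\ref{lem:frames} give
$\kappa\le\Gamma+27\sigma\le(1+27/c_0)\Gamma$.
\end{proof}

All instances below have $\CP>-\infty$, and hence $\OPT>0$ by~\cite{MNST}.

\begin{proof}[Proof of Lemma~\ref{lem:hadamard}]
We first show that every profile satisfies
\begin{equation}\label{eq:had}
\Gamma\ge\beta(\theta,x)-R(\theta,x).
\end{equation}
Let $\alpha=\theta x$. By the Schur--Horn theorem~\cite{Horn} there are $a_i\in\R^d$
with $\sum_ia_ia_i^\top=I_d$ and $\|a_i\|^2=\alpha_i$. Let $K$ be their Gram matrix
and let $\mu(T)=\det K_{T,T}$, a distribution with marginals $\alpha$. For $\xi>0$
put $v_i=\sqrt{w_i}\,a_i$, where
$w_i=(1-\alpha_i+\xi)/(1-\theta_i+\xi)\ge1$. Then
$c_T=\mu(T)\prod_{i\in T}w_i$, so
\[
\CP\ge\sum_i\alpha_i\log w_i-R(\theta,x).
\]
For a basis $B$, the probability that $T\subseteq B$ is the principal minor of
$I_n-K$ on $[n]\setminus B$. By Hadamard's inequality it is at most
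$\prod_{i\notin B}(1-\alpha_i)$. Hence
\[
\log\det X_B\le\sum_{i\in B}\log w_i+\sum_{i\notin B}\log(1-\alpha_i+\xi)
\le\sum_i\log(1-\alpha_i+\xi)-\sum_ix_i\log(1-\theta_i+\xi),
\]
where the second step uses~\eqref{eq:mono}. Subtracting and letting $\xi\to0$
proves~\eqref{eq:had}.

Now take a sparse profile with $\beta(\theta,x)=\kappa$, and let
$S=\{i:\theta_ix_i\ge1/2\}$. Let $x'$ be a vertex of the polytope of points in the
face of $x$ that agree with $x$ on $S$. By~\eqref{eq:small},
$\beta(\theta,x')\ge\kappa-2\tau$. A part of $x'$ cannot contain two elements outside
$S$, since we could shift mass between them in either direction. So every part
meets $S$ and has $\theta_P\ge1/2$. By~\eqref{eq:parts}, $x'$ has at most $8\tau$
parts. As $\theta_i^2x_i\ge1/4$ on $S$,
\[
R(\theta,x')\le\sum_{i\in S}(1-x_i)+8\tau/e\le7\tau .
\]
Applying~\eqref{eq:had} to $(\theta,x')$ finishes the proof.
\end{proof}

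\begin{proof}[Proof of Lemma~\ref{lem:frames}]
Suppose that $x\in\PM$, $\sum_ix_iv_iv_i^\top=I_d$ and $\|v_i\|\le1$ for all $i$.
Then $\mu(T)=c_T\prod_{i\in T}x_i$ is a distribution with marginals
$x_i\|v_i\|^2\le x_i$, and~\eqref{eq:dual} gives $\CP\ge0$. We build two such
instances from an exchange pair $I,I'$ of size $r=d+j$ with $|I\setminus I'|=m$.
Elements outside $I\cup I'$ receive the zero vector. Every basis has at most $r$
elements in $I\cup I'$.

\medskip\noindent\emph{First construction: if $m\le\min\{\binom d2,j\}$, then
$\Gamma\ge md^2/(1536r^2)$.}
Let $x=(1_I+1_{I'})/2$ and $s=d/(8r)$. Take a simple graph on $[d]$ with $m$ edges
whose degrees differ by at most one. To each edge $ab$ assign one element of
$I\setminus I'$, with vector $\sqrt{s/2}\,(e_a+e_b)$, and one element of
$I'\setminus I$, with vector $\sqrt s\,e_a$. The matrix
$A=\frac12X_{I\triangle I'}$ has trace $ms$ and norm at most
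$s(2m/d+1)\le1/4$. Since $r-m\ge d$, the Schur--Horn theorem provides vectors of
equal length for $I\cap I'$ with $X_{I\cap I'}=I_d-A$. Their squared length is
$(d-ms)/(r-m)\in[8s,1]$.

Let $B$ be a basis, let $J=(I\cap I')\setminus B$, and put
$Z=X_{B\cap(I\triangle I')}-A$. Then $X_B=I_d+Z-X_J$. We have $-A\preceq Z\preceq A$
and $\tr Z\le s|J|$. Moreover $Z_{ab}=\pm s/4$ for every edge $ab$, so
$\|Z\|_F^2\ge ms^2/8$. By concavity of $\log\det$, and since
$\log(1+t)\le t-t^2/3$ for $|t|\le1/4$,
\[
\log\det X_B\le\log\det(I_d+Z)-\tfrac45\tr X_J
\le s|J|-\frac{ms^2}{24}-\tfrac{32}5s|J|\le-\frac{ms^2}{24}.
\]

\medskip\noindent\emph{Second construction: if $m=2b$, and $m<d$ or $j=0$, then
$\Gamma\ge b\log\frac43-j\log5$.}
Let $x=\frac131_I+\frac231_{I'}$. Take $b$ disjoint coordinate planes, and in each
of them unit vectors $u_1,u_2,u_3$ at mutual angles $120^\circ$. In each plane,
assign $u_1$ to two elements of $I\setminus I'$, and assign $u_2$ and $u_3$ to two
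elements of $I'\setminus I$. If $m<d$, assign to $I\cap I'$ the remaining $d-m$
coordinate vectors, with the last one replaced by $j+1$ copies of itself scaled by
$1/\sqrt{j+1}$. Then $\sum_ix_iv_iv_i^\top=I_d$.

A basis with nonzero determinant takes at least two vectors from every plane and
at least one from every remaining axis. So it takes more than two vectors from at
most $j$ planes. A plane contributes at most $3/4$ to the determinant if two
vectors are taken, and at most $15/4$ in any case. Each remaining axis contributes
at most $1$. Thus $\det X_B\le(3/4)^b5^j$.

\medskip
Now take a pair attaining $\sigma>0$ and let $q=\min\{m,d^2\}$, so that
$\sigma=qd^2/r^2\le q$.
\begin{itemize}
\item If $j\ge q/100$, lower $m$ to $\min\{m,\binom d2,j\}\ge q/100$ and use the
first construction.
\item If $j<q/100$ and $q\ge4$, then $q\le r<1.02d$. Put $b=\lfloor q/4\rfloor\ge q/7$.
Then $2b<d$ and $j\le0.07b$. Lowering $m$ to $2b$, the second construction gives
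$\Gamma\ge b/6\ge\sigma/42$.
\item Otherwise $q\le3$ and $j=0$, so any absolute positive lower bound on $\Gamma$
suffices. If $k>d$, add a common element to $I$ and $I'$ and use the first
construction with $m=j=1$. If $k=d$ and two bases differ in at least two elements,
use the second with $b=1$ and $j=0$. In the remaining case any two bases differ in
one element, and by nontriviality they do not all share $d-1$ elements. Then there
are three bases of the form $J\cup\{i_1,i_2\}$, $J\cup\{i_1,i_3\}$,
$J\cup\{i_2,i_3\}$. Let $x$ be their average. Assign $u_1,u_2,u_3$ to $i_1,i_2,i_3$,
the other coordinate vectors to $J$, and zero to all other elements. This gives
$\Gamma\ge\log(4/3)$.\qedhere
\end{itemize}
\end{proof}

\section{Sharp Bounds for Representable Matroids}\label{sec:sharp}

For a polynomial $f$ with nonnegative coefficients $f_S$, let
$\capa_x(f)=\inf_{y>0}f(y)/\prod_iy_i^{x_i}$. Recall that $f$ is \emph{real stable}
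if it has no zero with all coordinates in the open upper half-plane.

\begin{theorem}[Anari and Oveis Gharan~\cite{AO}]\label{thm:AO}
If $f$ and $q$ are multiaffine real stable polynomials with nonnegative
coefficients and $x\in[0,1]^n$, then
$\sum_Sf_Sq_S\ge e^{-\sum_ih(x_i)}\capa_x(f)\capa_x(q)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
\emph{Upper bound.} Run \textsc{Walk}$(1,0)$, let $\delta\to0$, and pass to a
convergent subsequence. We obtain a sparse profile $(\theta,x)$ and a distribution
$\mu$ with $\val(\mu)-R(\theta,x)\ge\CP-\eps$, whose marginals satisfy
$p_i=\theta_ix_i$ whenever $x_i<1$. Let
\[
f(y)=\sum_{S\subseteq[n]}\det(X_S)\prod_{i\in S}y_i
=\prod_i(1+y_i)\cdot\det\Big(\sum_i\frac{y_i}{1+y_i}v_iv_i^\top\Big).
\]
This polynomial is real stable, because $y\mapsto y/(1+y)$ preserves the upper
half-plane. If $a_1,\dots,a_n\in\mathbb C^k$ represent $\M$, then
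$q(y)=\det(\sum_iy_ia_ia_i^*)$ is real stable and its monomials are exactly the
bases. So $\capa_x(q)>0$. Rescaling the $a_i$ by a near-minimizer in $\capa_x(q)$,
we may assume that $\capa_x(q)\ge e^{-\eps}q(\mathbf1)$. Since
$\sum_Sf_Sq_S\le\OPT\cdot q(\mathbf 1)$, Theorem~\ref{thm:AO} gives
\[
\log\OPT\ge\log\capa_x(f)-\sum_ih(x_i)-\eps .
\]

Draw $T$ from $\mu$, and form $S\supseteq T$ by adding each $i\notin T$
independently with probability $\pi_i=(x_i-p_i)/(1-p_i)$, where $\pi_i=1$ if
$x_i=1$. Then $S$ has marginals $x$. Jensen's inequality, applied to
$f(y)=\sum_{T\subseteq S}c_T\prod_{i\in S}y_i$ under the law of $(T,S)$, gives
\[
\log\capa_x(f)\ge\val(\mu)+\sum_i(1-p_i)h(\pi_i).
\]
If $x_i=1$, then $h(\pi_i)=h(x_i)=0$. Otherwise the chain rule for entropy
and~\eqref{eq:ent} give
\[
(1-p_i)h(\pi_i)-h(x_i)=x_ih(\theta_i)-h(\theta_ix_i)
=\theta_ix_i\log x_i-\beta(\theta_i,x_i).
\]
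Therefore
$\log\OPT\ge\val(\mu)-R(\theta,x)-\beta(\theta,x)-\eps\ge\CP-\kappa-2\eps$, for every
$\eps>0$.

\medskip
\emph{Lower bound.} Take a sparse profile attaining $\kappa$. Let $\alpha=\theta x$
and $S=\supp\alpha$, so that $|S|\le k+d(d+1)$. We may assume $|S|>d$, since
otherwise $\kappa=0$. Let $\mu$ be the distribution of maximum entropy on
$d$-subsets of $S$ with marginals $\alpha$. By duality its entropy is
$\inf_{z\in\R^S}\{\log e_d(e^z)-\langle\alpha,z\rangle\}$, where $e_d$ is the
elementary symmetric polynomial.

Shift $z$ by a constant so that independent Bernoulli variables with odds $e^{z_i}$
have expected sum $d$. This does not change the expression. Now $d$ is the most
likely value of the sum~\cite{Dar}, so
$e_d(e^z)\ge\prod_i(1+e^{z_i})/(|S|+1)$. Since
$\log(1+e^{z_i})-\alpha_iz_i\ge h(\alpha_i)$, the entropy of $\mu$ is at least
$\sum_ih(\alpha_i)-O(\log k)$.

For $\xi>0$ let $w_i=\theta_i/(1-\theta_i+\xi)$. For $i\in S$ let $v_i$ be
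$\sqrt{w_i}$ times an independent standard Gaussian vector, and let $v_i=0$
otherwise. For $T\subseteq S$ we have $c_T=Y_T\prod_{i\in T}w_i$, where $Y_T$ is
distributed as a product of independent variables $\chi^2_1,\dots,\chi^2_d$. The
cumulant generating function of $\log\chi_j^2$ has second derivative
$\sum_{l\ge0}(j/2+s+l)^{-2}=O(1/j)$ at every $s\ge0$. So the upper tail of $\log Y_T$
is subgaussian with variance parameter $O(\log d)$. As there are at most $|S|^d$
sets $T$,
\[
\E\Big[\max_T\log Y_T-\sum_T\mu(T)\log Y_T\Big]
=O\big(\sqrt{d\log|S|\log d}\big)=O(\sqrt d\log k).
\]
Fix Gaussian vectors for which the bracket is at most its expectation. For every
basis $B$, Cauchy--Binet and~\eqref{eq:mono} give
\[
\log\det X_B\le\max_T\log Y_T+\sum_{i\in B}\log(1+w_i)
\le\max_T\log Y_T+\sum_ix_i\log(1+w_i).
\]
Comparing with $\CP\ge\val(\mu)-R(\theta,x)$, we get
\[
\Gamma\ge\sum_i\big[h(\alpha_i)+\alpha_i\log w_i-x_i\log(1+w_i)+\alpha_i\log x_i\big]
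-O(\sqrt d\log k).
\]
As $\xi\to0$, the two middle terms together tend to $-x_ih(\theta_i)$.
By~\eqref{eq:ent}, the sum tends to $\kappa$.
\end{proof}

\appendix
\section{Proofs from Section~\ref{sec:alg}}\label{app:walk}

We prove Lemma~\ref{lem:walk}. Every finite value of $\val$ is $N^{O(1)}$ in
absolute value.

\paragraph{A smoothed objective.} Given $x$, let $O=\{i:x_i=1\}$. For $a\in\R^F$
define
\begin{align*}
H_\eta(a)&=\max_\mu\Big\{\val(\mu)-\frac1{2\eta}\|p_F-a\|^2\Big\}\\
&=\min_{z\in\R^F}\Big\{\log\det\Big(X_O+\sum_{i\in F}e^{z_i}v_iv_i^\top\Big)
-\langle a,z\rangle+\frac\eta2\|z\|^2\Big\}.
\end{align*}
The maximum is over distributions on $d$-subsets of $O\cup F$, and $p$ denotes their
marginals. The equality is Fenchel duality. The maximizer is
$\mu_a(T)\propto c_Te^{z(T\cap F)}$ for the minimizing $z$, so $(x,\mu_a)$ is a
state. Differentiating the optimality condition $p_F+\eta z=a$ shows that
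$\nabla^2H_\eta(a)=-C_\eta^{-1}$. The third derivative along a unit vector $u$ is the
third central moment of $\langle C_\eta^{-1}u,1_{T\cap F}\rangle$, so its absolute
value is at most $N^{O(1)}\eta^{-3}$.

For the first statement of the lemma, take $\mu^0=\mu_a$ with $a=(\theta x)_F$. Since
$H_\eta(a)\ge H(\theta x)$, we have $\val(\mu^0)\ge H(\theta x)$ and
$\|p_F-a\|^2\le N^{O(1)}\eta$, as required.

\paragraph{The regularizer.} Recall that $\theta_i>0$ on $F$. For $t\in[0,1]$ let
\[
\rho_i(t)=\gamma\,t\log\frac t{\theta_i}
+\lambda\Big[(1-t)\log(1-t)-\frac t{\theta_i}(1-\theta_i)\log(1-\theta_i)\Big].
\]
Then $\sum_{i\in F}\rho_i(\theta_ix_i)=-\gamma R(x)-\lambda\beta(x)$ and
$\rho_i''(t)=\gamma/t+\lambda/(1-t)$. Also
$|\rho_i(t)-\rho_i(t')|=O(N\sqrt{|t-t'|})$. Hence a change of $O(n\delta)$ in the
arguments changes the regularizer by $o(1)$. The walk alternates between cleaning
and epochs, and it begins with cleaning.

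\paragraph{Cleaning.} Apply the following operations for as long as possible.
\begin{enumerate}
\item If $x_i=0<p_i$, condition $\mu$ on $i\notin T$. The covariances between
distinct elements are nonpositive, so the other marginals increase, by $p_i$ in
total. Thus the error does not grow. The value $\val(\mu)$ is the weighted average
of the values of the two conditional distributions, plus $h(p_i)$. As
$p_i=O(n\delta)$, it changes by $o(1)$.
\item If $i\in F$ and $p_i\le\delta$, lower $x_i$ to $0$. To do so, write $x$ as a
convex combination of bases of its face. In each of them that contains $i$, exchange
$i$ for another element of its part, staying in the face. The other coordinates of
$\theta x$ change by $\theta_ix_i$ in total, so the error grows by at most $2\delta$.
\item If $i\in F$ and $p_i\ge1-\delta$, raise $x_i$ to $1$ in the same way. The
other coordinates of $\theta x$ change by
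$\theta_i(1-x_i)\le\delta+|p_i-\theta_ix_i|$ in total. Since $i$ no longer counts in
the error, the error grows by at most $\delta$.
\end{enumerate}
There are at most $2n$ operations in the whole walk. Each changes $\theta x$ by
$O(n\delta)$ and the potential by $o(1)$. After cleaning, $\mu$ is supported on
subsets of $\supp x$, and $\delta<p_i<1-\delta$ on $F$. If $x$ is integral, we stop.

\paragraph{An epoch.} Fix the current $O$, $F$ and $U$. Set $a=p_F$, and consider
\[
\Psi(a)=H_\eta(a)+\sum_{i\in F}\rho_i(a_i)+\delta\|a\|^2 .
\]
Initially $\Psi(a)\ge\Phi_{\gamma,\lambda}(x,\mu)-o(1)$. A move adds a vector $su$,
with $u\in U$, to $a$, and adds $su_i/\theta_i$ to each $x_i$. Since $\theta$ is
constant on parts, $x$ moves parallel to its face. The difference $a-(\theta x)_F$
does not change.

No move will decrease $\Psi$. Hence the marginals of $\mu_a$ always satisfy
$\|p_F-a\|\le N^{O(1)}\delta^4$. As long as $\delta<p_i<1-\delta$, this gives
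$|\rho_i''(a_i)-\rho_i''(p_i)|\le N^{O(1)}\delta^2\le\delta/2$. So if $(x,\mu_a)$ has
a $(\gamma,\lambda)$-direction, then $\nabla^2\Psi(a)$ restricted to $U$ has an
eigenvalue at least $3\delta/2$.

If its largest eigenvalue is below $\delta$, we end the walk and return $(x,\mu_a)$.
Otherwise let $u$ be a unit eigenvector for the largest eigenvalue, with the sign
chosen so that $\langle\nabla\Psi(a),u\rangle\ge0$. Move with $s=\delta^{26}$, or with
a smaller $s$ if $x$ reaches the boundary of its face first. By the bound on the
third derivative, the second derivative stays above $\delta/2$ along the move. So
$\Psi$ does not decrease, and a full move increases it by at least $\delta^{53}/4$.
Since $|\Psi|\le N^{O(1)}$ throughout, an epoch has $(N/\delta)^{O(1)}$ moves.

The epoch ends when $x$ reaches the boundary of its face, or when some $p_i$ with
$i\in F$ leaves $(\delta,1-\delta)$. We then clean the state $(x,\mu_a)$. Over an
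epoch the error grows by at most $\|p_F-a\|_1\le\delta$. The potential drops by at
most $o(1)$, because $\val(\mu_a)\ge H_\eta(a)$. Each epoch but the last, together
with the cleaning that follows it, lowers the dimension of the face. So there are
at most $n+1$ epochs. In total the error grows by $O(n\delta)$ and the potential
drops by $o(1)$.

\paragraph{Precision.} Parts, convex decompositions and distances to the boundary of
$\PM$ are computed exactly by standard matroid algorithms~\cite{Sch}. The function
minimized in $H_\eta$ is smooth and $\eta$-strongly convex, and its minimizer
$z=(a-p_F)/\eta$ has polynomially bounded norm. So $z$, $p$, $C$ and the derivatives
of $\Psi$ can be computed to polynomially many bits in polynomial time. We take $u$
on a fine rational grid in $U$, which keeps $x$ exactly feasible. The bounds above
have inverse polynomial slack, which absorbs the exponentially small numerical
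errors. This proves Lemma~\ref{lem:walk}.\qed

\end{document}
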